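\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Families of non-equivalent embeddings]
{A short construction of holomorphic families of non-equivalent embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kutzschebauch and Lodin on
holomorphic families of pairwise non-equivalent embeddings of a complex
space $X$ into $\C^n$. The family is obtained by moving $X$ with explicit
shears and pulling back by one Fatou--Bieberbach map, which does not depend
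on the parameter. The proof needs no hypothesis on the automorphism group of
$X$, and in codimension at least two it allows any number of parameters.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

By Remmert's theorem every Stein manifold can be realized as a closed
submanifold of some $\C^n$. This paper concerns how far such a realization
is from being unique. Throughout, \emph{embedding} means proper holomorphic
embedding, and $\Aut$ denotes the group of holomorphic automorphisms.

\begin{definition}
Embeddings $\varphi,\psi\colon X\hookrightarrow\C^n$ of a complex space $X$
are called \emph{equivalent} when $F\circ\varphi=\psi\circ f$ for some
$F\in\Aut(\C^n)$ and $f\in\Aut(X)$.
\end{definition}

Algebraic embeddings are often unique up to equivalence. This holds for the
line in the plane (Abhyankar and Moh \cite{AM}) and for affine varieties in
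large codimension (Kaliman \cite{Ka}).

Holomorphic embeddings behave differently. Non-standard embeddings of affine
spaces were found by Rosay and Rudin \cite{RR2}, by Forstneri\v c, Globevnik
and Rosay \cite{FGR}, and by Forstneri\v c \cite{F}. Uncountably many
classes were obtained by Derksen and Kutzschebauch \cite{DK} and by Borell
and Kutzschebauch \cite{BK}. Kutzschebauch and Lodin
\cite[Theorem 1.1]{KL} then proved that if $X$ embeds into $\C^n$ and
$\Aut(X)$ is a Lie group, there is a holomorphic family of pairwise
non-equivalent embeddings $X\hookrightarrow\C^n$ with parameter space
$\C^{n-1-\dim X}$. We know of no other proof of their theorem in the
literature. Here we give a short one, of the following stronger statement.

\begin{theorem}\label{main}
Let $X$ be a non-compact complex space with $\dim X\le n-2$ which admits an
embedding into $\C^n$. For every $k\ge1$ there is a holomorphic map
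$\C^k\times X\to\C^n$, $(w,x)\mapsto\varphi_w(x)$, such that:
\begin{enumerate}
\item[(i)] $(w,x)\mapsto(w,\varphi_w(x))$ embeds $\C^k\times X$ into
$\C^k\times\C^n$;
\item[(ii)] if $F\in\Aut(\C^n)$ and $F(\varphi_w(X))=\varphi_{w'}(X)$, then
$F=\id$ and $w=w'$.
\end{enumerate}
In particular the maps $\varphi_w$, $w\in\C^k$, are pairwise non-equivalent
embeddings.
\end{theorem}

\begin{remark}
The theorem of \cite{KL} is the case $k=n-1-\dim X$; for $\dim X=n-1$ it
asserts nothing. A compact $X$ in $\C^n$ is finite. This case is tacitly
excluded in \cite{KL} too, and must be, since all embeddings of a point are
equivalent.
\end{remark}

As nothing is assumed about $\Aut(X)$, we may take $X=\C^l$. This gives
\cite[Theorem 1.2]{KL}, where $k=n-l-1$, without the further argument by
Eisenman hyperbolicity used there.

\begin{corollary}\label{affine}
For $0<l<n-1$ and every $k\ge1$, there is a holomorphic family of pairwise
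non-equivalent embeddings $\C^l\hookrightarrow\C^n$ with parameter space
$\C^k$.
\end{corollary}

As in \cite{KL}, a growth restriction forces the map $F$ in (ii) to be
affine. Three changes shorten the proof.

\begin{enumerate}
\item The embeddings do not pass through prescribed points. They only have
to be very dense in each of a sequence of shells. Density is a property of
the image and not of its parametrization, so $\Aut(X)$ plays no role.
\item One ordinary automorphism of $\C^n$ produces this density for a whole
ball of parameters, by shrinking a distant disc into a small open set. This
replaces the parametric Anders\'en--Lempert theorem, the standardization and
interpolation of parametrized points, and the Oka principle.
\item The balls bounding the shells are not concentric. The growth
restriction then gives $F=\id$ by itself. This replaces the generic point
configurations, the jet interpolation, and the osculation and transversality
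lemmas.
\end{enumerate}

Several ideas come from earlier work. Bounding the growth of a map by a
descent through shells is the method of Rosay and Rudin \cite{RR1}. Our
Lemma \ref{growth} is modelled on their Lemma 4.3 and on their construction
of rigid discrete sets. Twisting an embedding by a sequence of automorphisms
goes back to \cite{FGR,F}. Derksen, Kutzschebauch and Winkelmann \cite{DKW}
combined these two methods to obtain, when $\Aut(X)$ is a Lie group, a single
embedding whose image is preserved only by the identity. Wold \cite{W}
constructed Fatou--Bieberbach domains containing countably many given
subvarieties, and our estimate of polynomial hulls is a plurisubharmonic
version of the first step in his Lemma 2.

Section \ref{prep} states three lemmas, and Section \ref{proof} derives
Theorem \ref{main} from them. Section \ref{remarks} records two
consequences. The lemmas are proved in the appendix, which begins with the
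classical results we quote. The main ones are the Anders\'en--Lempert theorem
without parameters and Josefson's theorem on pluripolar sets. No result of
\cite{KL} is used in the proof.

\section{Technical preparations}\label{prep}

Fix $X$, $n$ and $k$ as in Theorem \ref{main}, and regard $X$ as a closed,
unbounded complex subspace of $\C^n$. Only its underlying set matters, except
in the verification of (i). We use the following notation.

\begin{itemize}
\item $e_1,\dots,e_n$ is the standard basis of $\C^n$, and
$\pi(z)=(z_1,\dots,z_{n-1})$.
\item $B(c,r)$ is the open Euclidean ball with centre $c$ and radius $r$.
\item $c_1,c_2,\dots$ is the periodic sequence
$0,e_1,\dots,e_n,0,e_1,\dots,e_n,\dots$.
\item For $1\le i\le j$,
\[
B_j=B(c_j,3j),\quad B_{i,j}=B(c_i,3i-1/j),\quad
A_j=B_{j+1}\setminus\overline B_j .
\]
Thus $0\in B_{i,j}\Subset B_{i,j+1}\Subset B_i\Subset B_{i+1}$, and the
balls $B_j$ exhaust $\C^n$.
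\item A set $Y\subset\C^n$ is \emph{$\eps$-dense in $A_j$} if it meets
$B(a,\eps)$ for every $a\in A_j$.
\item $JF=\det dF$ is the complex Jacobian of a holomorphic map $F$.
\end{itemize}

\subsection{A family of shears}

We start from copies of $X$ that are merely different as sets.

\begin{lemma}\label{shears}
After a linear change of coordinates, $\pi(X)$ is unbounded, and there are
polynomials $p_1,\dots,p_k$ on $\C^{n-1}$ such that the images
$X_w=g_w(X)$ of $X$ under the shears
\[
g_w(z)=z+\sum_{l=1}^k w_l\,p_l(\pi(z))\,e_n,\qquad w\in\C^k,
\]
are pairwise distinct sets.
\end{lemma}

These coordinates and shears are fixed from now on. Every $X_w$ is contained
in the set
\[
Z=X+\C e_n .
\]

\subsection{Growth restrictions}

In the next lemma, (a) keeps the sets $\Psi^{-1}(X_w)$ thin inside $B_j$,
while (b) makes them dense just outside it. An automorphism with bounded
distortion cannot carry the thin part to the dense part.

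\begin{lemma}\label{growth}
Let $j\ge1$ and $\Theta\in\Aut(\C^n)$. Every sufficiently small $\eps>0$ has
the following property. Suppose that $\Psi\colon\C^n\to\C^n$ satisfies
\begin{enumerate}
\item[(a)] $|\Psi-\Theta|<\eps$ on $B_j$,
\item[(b)] $\Psi^{-1}(X_w)$ is $\eps$-dense in $A_j$ whenever $|w|\le j$.
\end{enumerate}
Suppose that $F\in\Aut(\C^n)$ has $|JF(0)|\ge1/j$ and maps $\Psi^{-1}(X_w)$
onto $\Psi^{-1}(X_{w'})$ for some $|w|,|w'|\le j$. Then, for every $i\le j$,
\[
F(B_{i,j+1})\subset B_{j+1}\quad\Longrightarrow\quad F(B_{i,j})\subset B_j .
\]
\end{lemma}

\subsection{Density lemma}

Conditions (a) and (b) can be achieved together, with almost no change in the
preimage of a given compact part of $Z$.

\begin{lemma}\label{density}
Let $j\ge1$, $\Theta\in\Aut(\C^n)$ and $\eps>0$, and let $E\subset Z$ be
compact. There are $\Psi\in\Aut(\C^n)$ and a finite set $S\subset X$ such
that
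\[
|\Psi-\Theta|<\eps\ \text{ on }\overline B_j,\qquad
|\Psi^{-1}-\Theta^{-1}|<\eps\ \text{ on }E,
\]
and $\Psi^{-1}(g_w(S))$ is $\eps$-dense in $A_j$ whenever $|w|\le j$.
\end{lemma}

\section{Proof of the main theorem}\label{proof}

We construct an injective holomorphic map $\Psi\colon\C^n\to\C^n$ whose image
contains every $X_w$, and to which Lemma \ref{growth} applies for every $j$.
The embeddings will be $\varphi_w=\Psi^{-1}\circ g_w|_X$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the induction.} Put $\Psi_0=\id$ and $\eps_0=1$. Let $j\ge1$,
and suppose that $\Psi_{j-1}\in\Aut(\C^n)$, $\eps_{j-1}>0$ and finite sets
$S_1,\dots,S_{j-1}\subset X$ have been chosen. Take
$0<\eps_j\le\eps_{j-1}/2$ small enough for Lemma \ref{growth} with
$\Theta=\Psi_{j-1}$, and define the compact set
\[
E_j=\bigl\{g_w(x): |w|\le j,\
x\in(X\cap\overline B_j)\cup S_1\cup\dots\cup S_{j-1}\bigr\}\subset Z .
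\]
Lemma \ref{density} gives $\Psi_j\in\Aut(\C^n)$ and a finite set
$S_j\subset X$ such that
\begin{enumerate}
\item[$(1_j)$] $|\Psi_j-\Psi_{j-1}|<\eps_j/2$ on $\overline B_j$,
\item[$(2_j)$] $|\Psi_j^{-1}-\Psi_{j-1}^{-1}|<\eps_j/2$ on $E_j$,
\item[$(3_j)$] $\Psi_j^{-1}(g_w(S_j))$ is $(\eps_j/2)$-dense in $A_j$
whenever $|w|\le j$.
\end{enumerate}
The sets $E_j$ increase, their union contains every $X_w$, and
$\sum_{m\ge j}\eps_m/2\le\eps_j$.

\smallskip
\emph{Step 2: the limit.} By the conditions $(1_m)$, the maps $\Psi_m$
converge locally uniformly to an entire map $\Psi$ with
\begin{equation}\label{close}
|\Psi-\Psi_{j-1}|<\eps_j\ \text{ on }B_j\qquad(j\ge1).
\end{equation}
In particular $|\Psi-\id|<1$ on $B(0,3)$, so $\|d\Psi(0)-\id\|\le1/3$ by the
Cauchy estimate, and $J\Psi(0)\ne0$. By Hurwitz's theorem, (A) in
Section \ref{classical}, $\Psi$ is biholomorphic onto a domain
$\Omega\subset\C^n$.

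Let $y\in E_{j+1}$. By the conditions $(2_m)$, $m>j$, the points
$\Psi_m^{-1}(y)$ converge to a point $z$ with
$|z-\Psi_j^{-1}(y)|\le\eps_{j+1}\le\eps_j/2$. Locally uniform convergence of
$\Psi_m$ gives $\Psi(z)=y$. Hence $\Omega$ contains every $X_w$. Applying the
estimate to the points $y\in g_w(S_j)$ and using $(3_j)$, we also obtain that
\begin{equation}\label{dense}
\Psi^{-1}(X_w)\text{ is $\eps_j$-dense in $A_j$ whenever $|w|\le j$.}
\end{equation}

Define $\varphi_w=\Psi^{-1}\circ g_w|_X$. The automorphism
$(w,z)\mapsto(w,g_w(z))$ carries $\C^k\times X$ onto a closed subspace of
$\C^k\times\C^n$ which lies in $\C^k\times\Omega$. Composing with the
biholomorphism
$\id\times\Psi^{-1}\colon\C^k\times\Omega\to\C^k\times\C^n$ proves (i).

\smallskip
\emph{Step 3: rigidity.} Let $F\in\Aut(\C^n)$ map
$\varphi_w(X)=\Psi^{-1}(X_w)$ onto $\varphi_{w'}(X)=\Psi^{-1}(X_{w'})$. Take
any integer $i\ge\max\{|w|,|w'|,1/|JF(0)|\}$. Since $F(B_i)$ is bounded,
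$F(B_{i,m})\subset B_m$ for some $m>i$. By \eqref{close} and \eqref{dense} we
may apply Lemma \ref{growth} with $j=m-1,m-2,\dots,i$ in turn. This gives
$F(B_{i,i})\subset B_i$, that is,
\begin{equation}\label{balls}
F\bigl(B(c_i,3i-1/i)\bigr)\subset B(c_i,3i)\quad\text{for all large }i .
\end{equation}
For fixed $z\in\C^n$ and large $i$, the ball $B(c_i,3i-1/i)$ contains
$B(z,3i-2-|z|)$. The Cauchy estimate for $F-c_i$ therefore yields
\[
\|dF(z)\|\le\lim_{i\to\infty}\frac{3i}{3i-2-|z|}=1 .
\]
By Liouville's theorem $F$ is complex affine, with linear part of operator
norm at most $1$. The same argument applies to $F^{-1}$, so $F$ is a
Euclidean isometry. Now \eqref{balls} says that
$B(F(c_i),3i-1/i)\subset B(c_i,3i)$, which means
\[
|F(c_i)-c_i|\le1/i .
\]
Each of $0,e_1,\dots,e_n$ equals $c_i$ for infinitely many $i$. So $F$ fixes
these points, and $F=\id$. Thus $\Psi^{-1}(X_w)=\Psi^{-1}(X_{w'})$. Since
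$X_w$ and $X_{w'}$ lie in $\Omega$, they are equal, and $w=w'$ by
Lemma \ref{shears}. This proves (ii).
\end{proof}

\section{Concluding remarks}\label{remarks}

In \cite[Section 5]{KL}, a family of pairwise non-equivalent embeddings
$\C^l\hookrightarrow\C^n$ with property (i) is turned into a holomorphic
family of pairwise non-conjugate $\C^*$-actions on $\C^{n+l+1}$. Applied to
Theorem \ref{main} with $X=\C$, that construction gives such families on
$\C^N$, $N\ge5$, with any number of parameters. The families in
\cite[Theorem 1.3]{KL} have $N-4$ parameters.

Since $\varphi_w(X)$ has codimension at least two, an automorphism of its
complement extends, together with its inverse, to $\C^n$. The extension is an
automorphism preserving $\varphi_w(X)$. By (ii), the group
$\Aut(\C^n\setminus\varphi_w(X))$ is therefore trivial. For $X=\C^l$ this
answers \cite[Question 1]{DKW} in codimension at least two.

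\section{Appendix: proofs of the technical preparations}

\subsection{Classical results}\label{classical}

Besides Montel's theorem we use the following facts.

\smallskip\noindent
(A) \emph{Hurwitz's theorem.} Let injective holomorphic maps
$F_\nu\colon D\to\C^n$ on a domain $D\subset\C^n$ converge locally uniformly
to $F$, with $JF\not\equiv0$. Then $F$ is biholomorphic onto an open set.
Every compact subset of $F(D)$ lies in $F_\nu(D)$ for large $\nu$, and
$F_\nu^{-1}\to F^{-1}$ uniformly on it.

\smallskip\noindent
(B) \emph{Pluripolar sets.} Let $Y$ be a second countable complex space of
dimension less than $n$, and let $f\colon Y\to\C^n$ be holomorphic. Then
$f(Y)$ lies in a countable union of locally closed complex submanifolds of
dimension less than $n$ \cite[\S3.8]{Ch}. By Josefson's theorem
(\cite{J}; see \cite[\S4.7]{Kl}), any such union is contained in
$\{u=-\infty\}$ for some plurisubharmonic function $u\not\equiv-\infty$ on
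$\C^n$. The set $\{u=-\infty\}$ has measure zero.

\smallskip\noindent
(C) \emph{Polynomial convexity.} A plurisubharmonic function on $\C^n$ has
the same maximum on a compact set as on its polynomial hull
\cite[Theorem 4.3.4]{H}. A polynomially convex compact set has connected
complement and a basis of polynomially convex compact neighbourhoods. If $L$
and $C$ are polynomially convex compact sets and
$\max_L\operatorname{Re}p<\min_C\operatorname{Re}p$ for some polynomial $p$,
then $L\cup C$ is polynomially convex (Kallin's lemma
\cite[Theorem 1.6.19]{St}).

\smallskip\noindent
(D) \emph{The Anders\'en--Lempert theorem} \cite{AL}, in the form of
Forstneri\v c and Rosay (\cite[Theorem 2.1]{FR}; also
\cite[Theorem 4.12.1]{F2}). Let $n\ge2$, and let $h_t$, $t\in[0,1]$, be a
smooth isotopy of injective holomorphic maps from a neighbourhood of a
compact set $M\subset\C^n$ into $\C^n$, with $h_0=\id$. If every $h_t(M)$ is
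polynomially convex, then $h_1$ is a uniform limit on $M$ of automorphisms of
$\C^n$.

\subsection{The shears}

\begin{proof}[Proof of Lemma \ref{shears}]
Choose distinct points $x_1,\dots,x_k\in X$. The cones
$\{t(x-x_l):t\in\C,\ x\in X\}$ have measure zero by (B), because
$\dim X+1<n$. Since $X$ is unbounded, its image in $\C^n/\C v$ is bounded for
at most one line $\C v$. Take $v$ outside the cones and outside this line,
and choose linear coordinates with $v=e_n$. Then $\pi(X)$ is unbounded, and
the line $x_l+\C e_n$ meets $X$ only at $x_l$. In particular the points
$\pi(x_l)$ are distinct, so there are polynomials with
$p_l(\pi(x_m))=\delta_{lm}$. As $g_w$ preserves each line parallel to $e_n$,
\[
X_w\cap(x_l+\C e_n)=\{x_l+w_le_n\},\qquad l=1,\dots,k .
\]
Hence the set $X_w$ determines $w$.
\end{proof}

\subsection{The growth restriction}

\begin{proof}[Proof of Lemma \ref{growth}]
Suppose that the assertion fails for a sequence $\eps_\nu\to0$, with data
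$\Psi_\nu$, $F_\nu$, $w_\nu$, $w'_\nu$, $i_\nu$. Passing to a subsequence, we
may assume that $i_\nu=i$ is constant and that $w_\nu\to w$. Put
$D=B_{i,j+1}$. Then $F_\nu(D)\subset B_{j+1}$, and there are points
$z_\nu\in B_{i,j}$ with $F_\nu(z_\nu)\notin B_j$. By compactness and Montel's
theorem we may also assume that $z_\nu\to z\in D$ and that $F_\nu\to F$
locally uniformly on $D$.

Since $|JF(0)|\ge1/j$, the map $F$ is open by (A). Thus $F(D)$ is an open
subset of $B_{j+1}$ containing the point $F(z)\notin B_j$, so it meets $A_j$.
The set $\Theta^{-1}(X_w)$ is closed and nowhere dense. Hence there is a ball
$U\Subset D$ with
\[
F(U)\subset A_j,\qquad \overline U\cap\Theta^{-1}(X_w)=\emptyset .
\]
We have $\overline U\subset B_j$, so (a) shows that
$g_{w_\nu}^{-1}\circ\Psi_\nu\to g_w^{-1}\circ\Theta$ uniformly on
$\overline U$. The limit maps $\overline U$ to a compact set disjoint from
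$X$. For large $\nu$, therefore, $U$ misses $\Psi_\nu^{-1}(X_{w_\nu})$, and
so $F_\nu(U)$ misses $\Psi_\nu^{-1}(X_{w'_\nu})$. But by (A) the sets
$F_\nu(U)$ contain one fixed ball in $F(U)\subset A_j$ for all large $\nu$.
This contradicts (b), since $\eps_\nu\to0$.
\end{proof}

\subsection{Moving a convex set}

The next lemma is a standard use of (D); compare \cite[Theorem 2.3]{FR}.

\begin{lemma}\label{move}
Let $K\subset\C^n$ be compact and polynomially convex, let $C$ be a non-empty
compact convex set disjoint from the convex hull of $K$, and let $W$ be an
open set not contained in $K$. There are $\alpha_\nu\in\Aut(\C^n)$ with
$\alpha_\nu(C)\subset W$ such that $\alpha_\nu$ and $\alpha_\nu^{-1}$ tend to
the identity uniformly on $K$.
\end{lemma}

\begin{proof}
Fix $c\in C$ and $a\in W\setminus K$. By (C), choose a polynomially convex
compact neighbourhood $L$ of $K$ such that $a\notin L$ and the convex hull of
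$L$ misses $C$, and then a smooth path $\gamma$ from $c$ to $a$ in
$\C^n\setminus L$. The open sets
$\{\operatorname{Re}p>\max_L\operatorname{Re}p\}$, with $p$ a polynomial,
cover $\C^n\setminus L$. One of them, with $p$ linear, contains $C$. By
compactness of the path there is $0<r<1$ such that each set
$\gamma(t)+r(C-c)$ lies in one of them and $a+r(C-c)\subset W$.

Shrink $C$ by homotheties with centre $c$ to $c+r(C-c)$, and then translate
it along $\gamma$. At every time the moving convex set is disjoint from $L$,
and its union with $L$ is polynomially convex by Kallin's lemma. After a
reparametrization of time, these affine maps near $C$ and the identity near
$L$ form an isotopy as in (D), with $M=L\cup C$. We obtain automorphisms
$\alpha_\nu$ with $\alpha_\nu(C)\subset W$ which tend to the identity
uniformly on $L$. Since $K$ lies in the interior of $L$, (A) shows that
$\alpha_\nu^{-1}\to\id$ uniformly on $K$.
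\end{proof}

\subsection{Proof of the density lemma}

\begin{proof}[Proof of Lemma \ref{density}]
For $x\in X$ put $C_x=\{g_w(x):|w|\le j\}$. This is a closed disc or a point
in the line $x+\C e_n\subset Z$. We first prove the following claim.

\smallskip
\emph{For any $\Theta$, $E$, $\eps$ as in the lemma and any non-empty open
set $U\subset A_j$, there are $x\in X$ and $\Psi\in\Aut(\C^n)$ such that the
two inequalities of the lemma hold and $\Psi^{-1}(C_x)\subset U$.}
\smallskip

The set $Z$ is a holomorphic image of $X\times\C$, which has dimension less
than $n$. By (B) there is a plurisubharmonic function $u$ on $\C^n$ which is
$-\infty$ on $Z$ and finite at some point $a\in\Theta(U)$. For $\delta>0$
consider the plurisubharmonic function
\[
\rho(z)=|\Theta^{-1}(z)-c_j|+\delta u(z).
\]
It equals $-\infty$ on $E$, and on $\Theta(\overline B_j)$ it is at most
$3j+\delta\max_{\Theta(\overline B_j)}u$. Because $|\Theta^{-1}(a)-c_j|>3j$,
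the value $\rho(a)$ exceeds this bound when $\delta$ is small. By (C), the
point $a$ lies outside the polynomial hull $K$ of
$\Theta(\overline B_j)\cup E$.

Since $\pi(X)$ is unbounded, there is $x\in X$ such that the line
$x+\C e_n$ misses the convex hull of $K$. Apply Lemma \ref{move} to $K$,
$C=C_x$ and $W=\Theta(U)$. For large $\nu$ the automorphism
$\Psi=\alpha_\nu^{-1}\circ\Theta$, whose inverse is
$\Theta^{-1}\circ\alpha_\nu$, proves the claim.

Now cover $A_j$ by non-empty open sets $U_1,\dots,U_m\subset A_j$ of diameter
less than $\eps$, and put $\Theta_0=\Theta$. For $s=1,\dots,m$ apply the
claim to $\Theta_{s-1}$, the compact set
$E\cup C_{y_1}\cup\dots\cup C_{y_{s-1}}$ and the open set $U_s$. This gives
$y_s\in X$ and $\Theta_s\in\Aut(\C^n)$ with
$\Theta_s^{-1}(C_{y_s})\subset U_s$. At each step take the tolerance less
than $\eps/m$, and so small that $\Theta_s^{-1}$, like $\Theta_{s-1}^{-1}$,
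maps the compact set $C_{y_t}$ into the open set $U_t$ for every $t<s$.

Then $\Psi=\Theta_m$ satisfies the two inequalities. For
$S=\{y_1,\dots,y_m\}$ and $|w|\le j$, the set $\Psi^{-1}(g_w(S))$ meets every
$U_s$, so it is $\eps$-dense in $A_j$.
\end{proof}

\begin{thebibliography}{DKW}

\bibitem[AM]{AM} S.~S. Abhyankar and T.~T. Moh, \emph{Embeddings of the line
in the plane}, J. Reine Angew. Math. \textbf{276} (1975), 148--166.

\bibitem[AL]{AL} E. Anders\'en and L. Lempert, \emph{On the group of
holomorphic automorphisms of $\C^n$}, Invent. Math. \textbf{110} (1992),
371--388.

\bibitem[BK]{BK} S. Borell and F. Kutzschebauch, \emph{Non-equivalent
embeddings into complex Euclidean spaces}, Internat. J. Math. \textbf{17}
(2006), 1033--1046.

\bibitem[Ch]{Ch} E.~M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem[DK]{DK} H. Derksen and F. Kutzschebauch, \emph{Global holomorphic
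linearization of actions of compact Lie groups on $\C^n$}, Contemp. Math.
\textbf{222} (1999), 201--210.

\bibitem[DKW]{DKW} H. Derksen, F. Kutzschebauch and J. Winkelmann,
\emph{Subvarieties of $\C^n$ with non-extendible automorphisms}, J. Reine
Angew. Math. \textbf{508} (1999), 213--235. Numbering as in
arXiv:math/9808083.

\bibitem[F1]{F} F. Forstneri\v c, \emph{Interpolation by holomorphic
automorphisms and embeddings in $\C^n$}, J. Geom. Anal. \textbf{9} (1999),
93--117.

\bibitem[F2]{F2} F. Forstneri\v c, \emph{Stein Manifolds and Holomorphic
Mappings}, 2nd ed., Springer, 2017.

\bibitem[FGR]{FGR} F. Forstneri\v c, J. Globevnik and J.-P. Rosay,
\emph{Non straightenable complex lines in $\C^2$}, Ark. Mat. \textbf{34}
(1996), 97--101.

\bibitem[FR]{FR} F. Forstneri\v c and J.-P. Rosay, \emph{Approximation of
biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math.
\textbf{112} (1993), 323--349; erratum, \textbf{118} (1994), 573--574.

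\bibitem[H]{H} L. H\"ormander, \emph{An Introduction to Complex Analysis in
Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[J]{J} B. Josefson, \emph{On the equivalence between locally polar
and globally polar sets for plurisubharmonic functions on $\C^n$}, Ark. Mat.
\textbf{16} (1978), 109--115.

\bibitem[Ka]{Ka} S. Kaliman, \emph{Extensions of isomorphisms between affine
algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc. Amer. Math.
Soc. \textbf{113} (1991), 325--334.

\bibitem[Kli]{Kl} M. Klimek, \emph{Pluripotential Theory}, Oxford University
Press, 1991.

\bibitem[KL]{KL} F. Kutzschebauch and S. Lodin, \emph{Holomorphic families of
nonequivalent embeddings and of holomorphic group actions on affine space},
Duke Math. J. \textbf{162} (2013), 49--94. Numbering as in arXiv:1011.3248.

\bibitem[RR1]{RR1} J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from
$\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

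\bibitem[RR2]{RR2} J.-P. Rosay and W. Rudin, \emph{Holomorphic embeddings of
$\C$ in $\C^n$}, in: Several Complex Variables (Stockholm, 1987/1988), Math.
Notes 38, Princeton University Press, 1993, 563--569.

\bibitem[St]{St} E.~L. Stout, \emph{Polynomial Convexity}, Birkh\"auser,
2007.

\bibitem[W]{W} E.~F. Wold, \emph{Fatou--Bieberbach domains}, Internat. J.
Math. \textbf{16} (2005), 1119--1130. Numbering as in arXiv:math/0410212.

\end{thebibliography}

\end{document}
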